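\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\A}{{\mathbb A}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\renewcommand{\S}{{\mathbb S}}
\newcommand{\boD}{{\mathcal D}}
\newcommand{\boL}{{\mathcal L}}
\newcommand{\boM}{{\mathcal M}}
\newcommand{\boW}{{\mathcal W}}
\newcommand{\x}{{\bf x}}
\newcommand{\ii}{{\rm i}}
\newcommand{\cqfd}{\hfill$\Box$\medskip}
\newcommand{\mat}[1]{\begin{pmatrix}#1\end{pmatrix}}
\newcommand{\minimat}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pos}{Pos}
\DeclareMathOperator{\adj}{adj}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\title{A short proof of the gluing of Delaunay ends to minimal $n$-noids}
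\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

{\em Abstract: we give a short proof, by the DPW method, that a non-degenerate minimal $n$-noid can be deformed into constant mean curvature surfaces with $n$ Delaunay ends, including the statement on Alexandrov-embeddedness. The asymptotic analysis of the ends is reduced to one elementary estimate for the Iwasawa decomposition.}

\section{Introduction}
The method of Dorfmeister, Pedit and Wu \cite{dpw} produces surfaces of constant mean curvature (CMC) in $\R^3$ from a holomorphic linear differential equation which depends on a spectral parameter. The surface is recovered through a loop group factorization. This step is not explicit, so most of the work usually lies in reading the geometry of the surface from the equation.
\medskip

CMC surfaces with many Delaunay ends were first obtained by Kapouleas \cite{kapouleas}. Mazzeo and Pacard \cite{mazzeo-pacard} then showed, also by PDE methods, that such ends can be attached to a small copy of a minimal surface with catenoidal ends. Traizet \cite{traizet} carried out the genus zero case with the DPW method, and Raujouan \cite{raujouan-H3} adapted his proof to hyperbolic space. We give a simpler proof of the main theorem of \cite{traizet}:

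\begin{theorem}
\label{main}
Every non-degenerate minimal $n$-noid $M_0$, with $n\geq 3$, gives rise to a smooth family $(M_t)_{0<|t|<\epsilon}$ of surfaces of mean curvature one such that:
\begin{enumerate}
\item Each $M_t$ is an immersed $n$-punctured sphere whose ends are Delaunay ends.
\item The blow-up $\frac1t M_t$ tends to $M_0$ when $t\to0$.
\item In case $M_0$ is Alexandrov-embedded, the ends of $M_t$ are all unduloidal for $t>0$ and all nodoidal for $t<0$, and $M_t$ is Alexandrov-embedded for $t>0$.
\end{enumerate}
\end{theorem}

The convergence is smooth on compact sets. By a Delaunay end we mean an end which converges exponentially, with all derivatives, to a half Delaunay surface.
\medskip

The difficult part of the theorem is to control the ends uniformly as $t\to0$. In \cite{traizet} this rests on two long papers: Kilian, Rossman and Schmitt \cite{krs} prove the Delaunay asymptotics for fixed $t$, and Raujouan \cite{raujouan} proves a uniform version and the embeddedness of the ends. We use no result from these three papers. Apart from textbook material, we only quote the Iwasawa decomposition and Delaunay's description of CMC surfaces of revolution. The simplification comes from three observations.
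\begin{enumerate}
\item The positive Iwasawa factor is bounded in the unit disk by the maximum principle, and the unitary factor is determined, up to its constant term, by its negative Fourier coefficients. This gives an explicit stability estimate for the Sym-Bobenko formula (Lemma \ref{comparison}). It replaces the study of the Delaunay frame and of its growth.
\item The model of an end does not have to be brought to a standard Delaunay form. The leading term of the Frobenius solution, taken as it is, generates a surface of revolution (Proposition \ref{model}).
\item The first integral of surfaces of revolution shows that an unduloidal end is a radial graph over a cylinder (Lemma \ref{radial}). Alexandrov-embeddedness then follows by exchanging $n$ solid tubes.
\end{enumerate}

Much of the framework is borrowed, and is reproved here in the form we need. The following are due to Traizet \cite{nnoids,traizet}: the potential (up to a gauge), the solution of the monodromy problem by an implicit function argument in a Wiener algebra, the changes of variable depending on the spectral parameter, and the blow-up. For the blow-up, see also Brander and Dorfmeister \cite{brander-dorfmeister}. For a fixed spectral parameter, our differential equation is the one used by Bryant \cite{bryant} and by Umehara and Yamada \cite{umehara-yamada}. Based loops go back to Uhlenbeck \cite{uhlenbeck}, and equivariant frames are studied in \cite{burstall-kilian}. The plan of writing the frame at an end as $w^AP$, gaining one order in $P$ by a change of coordinate, and conjugating $P$ by the positive factor comes from \cite{schmitt,krs,raujouan}. Bounds for the frame on the unit circle are also used in \cite{biswas}, to estimate the metric.

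\section{Non-degenerate minimal $n$-noids}
\label{minimal}
We identify $\C^3$ with $\mathfrak{sl}(2,\C)$ by
$$(X_1,X_2,X_3)\longleftrightarrow\mat{X_3&X_1-\ii X_2\\X_1+\ii X_2&-X_3}.$$
Real vectors correspond to Hermitian matrices, isotropic vectors to nilpotent matrices, and $[X,Y]=2\ii\,X\times Y$. We write $X^\dagger$ for the conjugate transpose and $\|X\|$ for the operator norm, which is the euclidean norm on $\R^3$.
\medskip

Let $M_0$ be a minimal $n$-noid, that is, a complete minimal surface of genus zero immersed in $\R^3$ with $n$ ends, all catenoidal. It has a conformal parametrization
$$\psi={\rm Re}\int\left(\tfrac12(1-g^2),\tfrac{\ii}{2}(1+g^2),g\right)\omega
\quad\mbox{ on }\quad\Sigma_0=\C\cup\{\infty\}\setminus\{p_1,\cdots,p_n\}.$$
After a rotation, $g\neq0,\infty$ at the ends. Then $g=a/b$ and $\omega=b^2dz/\prod(z-p_i)^2$, where $a$ and $b$ are polynomials of degree at most $n-1$. Let $\x\in\C^{3n}$ collect the points $p_i$ and the coefficients of $a$ and $b$, and let $\x_0$ be its value for $M_0$. In matrix notation, the integrand is
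\begin{equation}
\label{eta}
\eta_{\x}=\mat{g&1\\-g^2&-g}\omega=\mat{ab&b^2\\-a^2&-ab}\frac{dz}{\prod_{i=1}^n(z-p_i)^2},
\end{equation}
so $\partial\psi=\frac12\eta_{\x_0}$. The form $\eta_\x$ is nilpotent. For $\x$ near $\x_0$ it has no zero on the Riemann sphere, and its only poles are double poles at $p_1,\cdots,p_n$. Let $R_i(\x)$ be the residue at $p_i$. The matrix $R_i(\x_0)$ is Hermitian because $\psi$ has no period, and it is non-zero because the end is catenoidal.

\begin{definition}
We call $M_0$ non-degenerate if $\x\mapsto(R_1,\cdots,R_{n-1})$ is a submersion at $\x_0$.
\end{definition}

The entries of $R_i$ are constant multiples of the periods of $\omega$, $g\omega$ and $g^2\omega$, so this is Definition 1 of \cite{traizet}. Assume from now on that $M_0$ is non-degenerate. We restrict $\x$ to the image of a local holomorphic section of the submersion through $\x_0$, and use the residues as coordinates:
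$$\x=(R_1,\cdots,R_{n-1})\in\mathfrak{sl}(2,\C)^{n-1}.$$

\begin{lemma}
\label{normal-form}
Fix an end $p_i$. For $\x$ near $\x_0$, there are a matrix $C\in SL(2,\C)$ and a local coordinate $w$ centered at $p_i$, both holomorphic in $\x$, such that
$$C^{-1}\eta_\x C=\mat{w&1\\-w^2&-w}q(w)\frac{dw}{w^2}
\quad\mbox{ with }\quad q(w)=\alpha+O(w^2),\quad\alpha\neq0.$$
\end{lemma}
Proof: conjugation preserves the shape of \eqref{eta} and changes $g$ by a M\"obius transformation. Conjugating by $\minimat{1&0\\-g(p_i)&1}$ makes $g(p_i)=0$. The residue is then upper triangular, with diagonal $(\alpha,-\alpha)$ where $\alpha=\Res_{p_i}g\omega$. Since $R_i(\x_0)$ is Hermitian and non-zero, $\alpha\neq0$. Hence the zero of $g$ is simple. A second conjugation, by a unipotent upper triangular matrix, keeps $g(p_i)=0$ and makes the residue diagonal. Take the resulting function $g$ as the coordinate $w$. The upper right entry of the residue is $q'(0)$, so $q'(0)=0$.\cqfd

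\section{Background}
\label{background}
\subsection{Loop groups}
Let $\Lambda SL(2,\C)$ and $\Lambda SU(2)$ be the groups of smooth maps from the circle $\S^1=\{|\lambda|=1\}$ to $SL(2,\C)$ and $SU(2)$. Let $\Lambda_1SU(2)$ be the subgroup of unitary loops with $F(1)=I$. Let $\Lambda_+SL(2,\C)$ be the subgroup of loops which extend holomorphically to the unit disk, with no condition at $\lambda=0$.

\begin{theorem}[Iwasawa decomposition, {\cite[Theorem 8.1.1]{pressley-segal}}]
The map $(F,B)\mapsto FB$ is a diffeomorphism from $\Lambda_1SU(2)\times\Lambda_+SL(2,\C)$ onto $\Lambda SL(2,\C)$.
\end{theorem}

(The reference treats $GL(n,\C)$. If $\det FB=1$, then $\det F$ is unimodular on $\S^1$ and extends to the disk without zeros, so $\det F=1$.) For $\Phi=FB$, we write $B=\Pos(\Phi)$ and define the Sym-Bobenko formula by
$$\Sym(\Phi)=2F'(1)\in\R^3,$$
where the prime is the derivative in $\lambda$. By uniqueness of the decomposition, we have for $G\in\Lambda_+SL(2,\C)$ and $U\in\Lambda SU(2)$:
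\begin{equation}
\label{invariance}
\begin{aligned}
\Sym(\Phi G)&=\Sym(\Phi),\\
\Sym(U\Phi)&=U(1)\Sym(\Phi)U(1)^{-1}+2U'(1)U(1)^{-1}.
\end{aligned}
\end{equation}
So $\Lambda SU(2)$ acts on $\R^3$ by rigid motions, and the subgroup
$$\Gamma=\{U\in\Lambda SU(2):U(1)=\pm I,\;U'(1)=0\}$$
acts trivially.

\subsection{The DPW method}
A frame on a Riemann surface is a holomorphic map $z\mapsto\Phi(z)\in\Lambda SL(2,\C)$ with the following property: its potential $\xi=\Phi^{-1}d\Phi$ extends holomorphically to $0<|\lambda|<1$, with a simple pole at $\lambda=0$ whose residue $\xi_{-1}$ is a nilpotent, nowhere vanishing 1-form. We write $z=u+\ii v$ for a local coordinate.

\begin{proposition}[\cite{dpw}]
\label{dpw}
If $\Phi=FB$ is a frame, then $f=\Sym(\Phi)$ is a conformal immersion with
$$\partial f=-2B(0)\,\xi_{-1}\,B(0)^{-1}\quad\mbox{ and }\quad\Delta f=2f_u\times f_v.$$
In other words, $f$ has mean curvature one with respect to the normal $N$ directed by $f_u\times f_v$.
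\end{proposition}
Proof: write $B(0)\xi_{-1}B(0)^{-1}=\beta\,dz$. The form $F^{-1}dF=B\xi B^{-1}-dB\,B^{-1}$ has Fourier series $\lambda^{-1}\beta\,dz+O(\lambda^0)$. It is anti-Hermitian on $\S^1$ and vanishes at $\lambda=1$, so
$$F^{-1}dF=(\lambda^{-1}-1)\beta\,dz+(1-\lambda)\beta^\dagger d\overline z.$$
Differentiating at $\lambda=1$ gives $f_z=-2\beta$, which is isotropic and non-zero. The coefficient of $\lambda^{-1}$ in the Maurer-Cartan equation is $\beta_{\overline z}=[\beta,\beta^\dagger]$. Hence $f_{z\overline z}=-\frac12[f_z,f_{\overline z}]=\frac12f_u\times f_v$.\cqfd

By \eqref{invariance}, a frame on a universal cover whose monodromy lies in $\Gamma$ defines an immersion of the base.

\begin{corollary}
\label{blowup}
Let $\Phi_t=F_tB_t$ depend smoothly on $t$, with $\Phi_0$ independent of $\lambda$. Assume that for $t\neq0$, $\Phi_t$ is a frame with $\xi_{-1}=-\frac t4\zeta_t$, where $\zeta_t$ is smooth in $t$ and $\zeta_0$ does not vanish. Then $\psi_t=\frac1t\Sym(\Phi_t)$ extends smoothly to $t=0$. It is a conformal immersion of mean curvature $t$, and
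\begin{equation}
\label{dpsi}
\partial\psi_t=\tfrac12B_t(0)\,\zeta_t\,B_t(0)^{-1},\qquad B_0=\Phi_0.
\end{equation}
\end{corollary}
Proof: $\Sym(\Phi_t)$ is smooth in $(t,z)$ and vanishes at $t=0$, where $F_0=I$. The rest is Proposition \ref{dpw} for $t\neq0$, and continuity at $t=0$.\cqfd

\subsection{Functional spaces}
Let $\boW$ be the Banach algebra of Fourier series $\sum f_k\lambda^k$ with finite norm $\sum|f_k|2^{|k|}$. Let $\boW^{\geq0}$ be the subalgebra where $f_k=0$ for $k<0$; its elements are holomorphic in $|\lambda|<2$ and bounded there by their norm. Substituting small elements of $\boW$ into a convergent power series defines a smooth map with values in $\boW$. For a matrix $X=\sum X_k\lambda^k$ with entries in $\boW$, we set $X^*=\sum X_{-k}^\dagger\lambda^k$. On $\S^1$ this is the pointwise conjugate transpose.

\section{A comparison result}
The next lemma is the main tool. It measures how the Sym-Bobenko formula reacts when a loop, possibly very large, is multiplied on the right by a loop close to the identity. Let $\A$ be the annulus $\frac12\leq|\lambda|\leq1$.

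\begin{lemma}
\label{comparison}
Let $\Phi,P\in\Lambda SL(2,\C)$. Assume that $P$ extends holomorphically to $\A$ and that
$$\delta:=\max_{\S^1}\|\Phi\|^2\cdot\max_{\A}\|P-I\|\leq1.$$
Then $\|\Sym(\Phi P)-\Sym(\Phi)\|\leq16\,\delta$. Moreover, $\Pos(\Phi P)=G\Pos(\Phi)$ with $\|G(0)^{\pm1}-I\|\leq6\,\delta$.
\end{lemma}
Proof: the adjugate $X\mapsto\adj X$ is a linear isometry of $2\times2$ matrices, and equals $X^{-1}$ on $SL(2,\C)$. Write $\Phi=FB$. Since $F$ is unitary, $\|B\|=\|\Phi\|$ on $\S^1$. By the maximum principle,
$$\|B^{-1}\|=\|B\|\leq\max_{\S^1}\|\Phi\|\quad\mbox{ for $|\lambda|\leq1$.}$$
So $Q=BPB^{-1}$ satisfies $\|Q-I\|\leq\delta$ in $\A$. Let $Q=UG$ be its Iwasawa decomposition. Then $\Phi P=(FU)(GB)$ is the Iwasawa decomposition of $\Phi P$, and
$$\Sym(\Phi P)-\Sym(\Phi)=2U'(1).$$
The maximum principle again gives $\|G^{-1}\|\leq1+\delta\leq2$ in the disk. Hence
$$U-G^{-1}=(Q-I)G^{-1}$$
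is holomorphic and bounded by $2\delta$ in $\A$. Write $U=\sum U_k\lambda^k$. As $G^{-1}$ has no negative powers of $\lambda$, Cauchy's estimate on $|\lambda|=\frac12$ yields
$$\|U_0-G(0)^{-1}\|\leq2\delta\quad\mbox{ and }\quad\|U_{-k}\|\leq2^{1-k}\delta\quad\mbox{ for $k\geq1$.}$$
On $\S^1$ we have $U^\dagger=\adj U$, so $\|U_k\|=\|U_{-k}\|$. Summing over $k\neq0$, we obtain $\|U'(1)\|\leq8\delta$ and $\|I-U_0\|=\|U(1)-U_0\|\leq4\delta$. Therefore $\|G(0)^{-1}-I\|\leq6\delta$, and the same bound holds for its adjugate $G(0)-I$.\cqfd

\section{The DPW potential}
\label{potential}
Choose $0<\varepsilon_0<1$ so that, for $\x$ near $\x_0$, the coordinates of Lemma \ref{normal-form} are defined on disjoint disks $|w|<2\varepsilon_0$. We write $z(w,\x)$ for the point with coordinate $w$, omitting the index of the end. Let $\Omega$ be the Riemann sphere minus the $n$ disks $\{z(w,\x_0):|w|\leq\varepsilon_0/4\}$. For $\x$ near $\x_0$, the form $\eta_\x$ is holomorphic in $\Omega$, and $\Omega$ contains the annuli $\varepsilon_0/2\leq|w|\leq\varepsilon_0$.

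Fix $z_0\in\Omega$. For a small complex number $\mu$, let $\Psi(z;\mu,\x)$ be the solution on the universal cover of $\Omega$ of
$$d\Psi=\mu\,\Psi\,\eta_\x,\qquad\Psi(z_0)=I.$$
It is holomorphic in all its variables. Our frame will be
\begin{equation}
\label{frame}
\Phi_t(z)(\lambda)=\Psi\big(z;\mu_t(\lambda),\x_t(\lambda)\big)
\quad\mbox{ where }\quad\mu_t(\lambda)=-\frac{t(\lambda-1)^2}{4\lambda}
\end{equation}
and $\x_t(\lambda)$, holomorphic in the disk, is to be chosen. Its potential is $\mu_t(\lambda)\eta_{\x_t(\lambda)}$. Note that $\mu_t$ is real on $\S^1$ and has a double zero at $\lambda=1$.
\medskip

Before making this substitution, we describe $\Psi$ near an end. Let $\sigma=\minimat{1&0\\0&-1}$ and $\nu=\minimat{1&1\\-1&-1}$. On the universal cover of $\varepsilon_0/2<|w|<\varepsilon_0$, define
\begin{equation}
\label{Y}
Y(w;\mu,\x)=\Psi\big(z(w,\x);\mu,\x\big)\,C(\x)\,w^{-\sigma/2}.
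\end{equation}
By Lemma \ref{normal-form},
\begin{equation}
\label{ode}
Y^{-1}dY=\big(A+\mu(q(w)-\alpha)\nu\big)\frac{dw}{w}
\quad\mbox{ with }\quad A=\mu\alpha\nu-\tfrac12\sigma.
\end{equation}
This equation continues $Y$ to the universal cover of $0<|w|<\varepsilon_0$. We have $A^2=(\frac14-\mu\alpha)I$, and $\|A\|\leq\frac34$ for small $\mu$. From now on, $c$ stands for various constants independent of $\mu$, $\x$, $t$, $\lambda$ and $w$.

\begin{proposition}
\label{frobenius}
We have $Y=Vw^AP$, where $V(\mu,\x)$ and $P(w;\mu,\x)$ are holomorphic maps into $SL(2,\C)$, defined for $(\mu,\x)$ near $(0,\x_0)$ and $|w|<\varepsilon_0$, and
$$\|P-I\|\leq c\,|\mu|\,|w|^2.$$
\end{proposition}
Proof: for $X$ a bounded holomorphic matrix function on $|w|<\varepsilon_0$, set
$$(TX)(w)=\int_0^1s^A\,X(sw)\,(q(sw)-\alpha)\,\nu\,s^{-A}\,\frac{ds}{s}.$$
Since $\|s^{\pm A}\|\leq s^{-3/4}$ and $|q(sw)-\alpha|\leq cs^2|w|^2$, we have $\|(TX)(w)\|\leq c|w|^2\sup\|X\|$. So for small $\mu$, the series $P=\sum_{k\geq0}\mu^kT^kI$ converges, is holomorphic in all variables and satisfies the estimate. The equation $P=I+\mu TP$ reads
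$$w^AP(w)w^{-A}=I+\mu\int_0^w\zeta^AP(\zeta)\,(q(\zeta)-\alpha)\,\nu\,\zeta^{-A}\,\frac{d\zeta}{\zeta}.$$
Differentiating, we find that $w^AP$ solves \eqref{ode}. Its determinant $\det P$ is therefore constant, equal to $1$, and $V=Y(w^AP)^{-1}$ does not depend on $w$.\cqfd

\section{The monodromy problem}
\begin{proposition}
\label{monodromy}
For small real $t$, there is $\x_t$ with entries in $\boW^{\geq0}$, depending smoothly on $t$ and equal to $\x_0$ at $t=0$, such that the monodromy of $\Phi_t$ lies in $\Gamma$.
\end{proposition}
Proof: the group $\pi_1(\Omega,z_0)$ is generated by loops around $p_1,\cdots,p_{n-1}$. Since $\Psi=I+\mu\int\eta_\x+O(\mu^2)$, the monodromy of $\Psi$ along the $i$-th loop can be written
$$\exp\big(2\pi\ii\,\mu\,L_i(\mu,\x)\big)$$
where $L_i$ is holomorphic and traceless, and $L_i(0,\x)=R_i$. In other words, $L=(L_1,\cdots,L_{n-1})$ satisfies $L(0,\x)=\x$. As $\mu_t$ is real on $\S^1$ with a double zero at $1$, it suffices to make the components of $L(\mu_t,\x_t)$ Hermitian on $\S^1$.

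We look for $\x_t=\x_0+X$, where $X$ is an $(n-1)$-tuple of traceless matrices with entries in $\boW^{\geq0}$ and anti-Hermitian constant term. The map
$$(t,X)\mapsto L(\mu_t,\x_0+X)-L(\mu_t,\x_0+X)^*$$
is smooth, with values in the space of tuples $Z$ of traceless matrices with entries in $\boW$ and $Z^*=-Z$. Since $\x_0$ is Hermitian, at $t=0$ it reduces to $X\mapsto X-X^*$. This is an isomorphism of real Banach spaces, with inverse $Z\mapsto\frac12Z_0+\sum_{k>0}Z_k\lambda^k$. The Implicit Function Theorem concludes the proof.\cqfd

\section{Geometry of the immersion}
We now substitute $(\mu,\x)=(\mu_t(\lambda),\x_t(\lambda))$ in all the objects of Section \ref{potential}. At each end we obtain two families of frames:
$$Y_t=V_t\,w^{A_t}P_t\quad\mbox{ and }\quad Y_t^{\boD}=V_t\,w^{A_t}.$$
The second one is defined on the universal cover of $\C^*$. At $t=0$, we have $\Phi_0=I$ and $Y_0=Y_0^\boD=C(\x_0)w^{-\sigma/2}$. So Corollary \ref{blowup} applies to $\Phi_t$, $Y_t$ and $Y_t^\boD$, with $\zeta_t$ equal respectively to
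\begin{equation}
\label{zetas}
\eta_{\x_t(0)},\qquad q\big(w,\x_t(0)\big)\,\nu\,\frac{dw}{w},\qquad\alpha\big(\x_t(0)\big)\,\nu\,\frac{dw}{w}.
\end{equation}
By \eqref{Y}, the monodromy of $Y_t$ around $w=0$ is minus a monodromy of $\Phi_t$. Since $P_t$ is single-valued, it is also the monodromy of $Y_t^\boD$. Thus
\begin{equation}
\label{end-monodromy}
\boM_t:=V_t\,e^{2\pi\ii A_t}\,V_t^{-1}\in\Gamma,
\end{equation}
and the three immersions are single-valued.

\subsection{Convergence to the minimal $n$-noid}
Let $\Sigma_t$ be the Riemann sphere minus the $n$ poles of $\eta_{\x_t(0)}$. Near each puncture we use the coordinate $w$ defined by $z=z(w,\x_t(0))$. We translate $M_0$ so that $\psi(z_0)=0$.

\begin{proposition}
\label{convergence}
The maps $\frac1t\Sym(Y_t)$, on the disks $0<|w|<\varepsilon_0$, and $\frac1t\Sym(\Phi_t)$, outside the disks $|w|\leq\varepsilon_0/2$, fit together into a conformal immersion $\psi_t:\Sigma_t\to\R^3$ of mean curvature $t$. It is smooth in $(t,z)$, including at $t=0$, and $\psi_0=\psi$.
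\end{proposition}
Proof: fix $w$ with $\varepsilon_0/2<|w|<\varepsilon_0$. For $s\in[0,1]$ let $\gamma(s)=z(w,\x_t(s\lambda))\in\Omega$, and let
$$G(s,\lambda)=\Psi(\gamma(0))^{-1}\,\Psi(\gamma(s)),$$
where $\Psi$ has parameters $(\mu_t(\lambda),\x_t(\lambda))$. Then $G(0,\lambda)=I$ and
$$\frac{\partial G}{\partial s}=G\;\mu_t(\lambda)\,\eta_{\x_t(\lambda)}\Big(\frac{d\gamma}{ds}\Big).$$
The velocity $d\gamma/ds$ contains a factor $\lambda$, which cancels the pole of $\mu_t$. So this equation is holomorphic in $|\lambda|<2$, and $G(1,\cdot)\in\Lambda_+SL(2,\C)$. By \eqref{Y},
$$Y_t(w)=\Phi_t\big(z(w,\x_t(0))\big)\;G(1,\cdot)\,C(\x_t)\,w^{-\sigma/2}.$$
The last three factors are in $\Lambda_+SL(2,\C)$, so the two definitions of $\psi_t$ agree by \eqref{invariance}. Corollary \ref{blowup} gives the smoothness and the mean curvature. It also gives $\partial\psi_0=\frac12\eta_{\x_0}$ near $z_0$, where $\psi_0(z_0)=0$. As $\psi_0$ and $\psi$ are harmonic, they are equal.\cqfd

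We define $M_t=t\,\psi_t(\Sigma_t)$. This proves Point 2 of Theorem \ref{main}.

\subsection{Delaunay ends}
We recall the classical facts on surfaces of revolution \cite{delaunay,kks}. Consider such a surface, with constant mean curvature $H$ with respect to a unit normal $N$. For $X\in\R^3$, let $X^\perp$ be the vector joining the axis orthogonally to $X$, and let $r=\|X^\perp\|$. Along the surface,
\begin{equation}
\label{first-integral}
\tau=-\langle N,X^\perp\rangle-Hr^2
\end{equation}
is constant. If $H=0$, the surface lies in a plane or in a catenoid of waist radius $|\tau|$. If $H\tau\neq0$ and the surface is complete, it is a Delaunay surface, periodic under a non-zero translation along the axis. It is a nodoid if $H\tau<0$. It is an unduloid if $H\tau>0$, and then the height along the axis is strictly monotone on the profile curve.

Fix an end and let $\psi_t^\boD=\frac1t\Sym(Y_t^\boD):\C^*\to\R^3$. Denote by $N_t$ and $N_t^\boD$ the normals of $\psi_t$ and $\psi_t^\boD$.

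\begin{proposition}
\label{estimates}
For small $t$ and $0<|w|<\varepsilon_0$:
$$\|\psi_t-\psi_t^\boD\|\leq c\,|w|^{1/2},\qquad
\|N_t-N_t^\boD\|\leq c\,|t|\,|w|^{1/2},$$
$$\|d\psi_t-d\psi_t^\boD\|\leq c\,|w|^{1/2}\,\|d\psi_t^\boD\|.$$
\end{proposition}
Proof: by continuity we may assume $t\neq0$, and we may take $|\arg w|\leq\pi$. Since $\|A_t\|\leq\frac34$, we have $\|Y_t^\boD\|\leq c|w|^{-3/4}$ on $\S^1$. By Proposition \ref{frobenius}, $\|P_t-I\|\leq c|t||w|^2$ in $\A$. So Lemma \ref{comparison} applies to $Y_t=Y_t^\boD P_t$ with
$$\delta\leq c\,|t|\,|w|^{1/2}.$$
Dividing by $t$ gives the first estimate. By \eqref{dpsi} and \eqref{zetas},
$$\partial\psi_t=\frac q\alpha\;G(0)\,\partial\psi_t^\boD\,G(0)^{-1}
\quad\mbox{ with }\quad\|G(0)^{\pm1}-I\|\leq6\delta.$$
As $q/\alpha=1+O(w^2)$, the third estimate follows. The normal of a conformal immersion is a smooth function of the complex line spanned by its $(1,0)$-derivative. So the scalar $q/\alpha$ does not affect it, and the second estimate follows.\cqfd

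\begin{proposition}
\label{model}
The immersion $\psi_t^\boD$ is a surface of revolution whose axis $\boL_t$ and constant $\tau_t$ are continuous in $t$. For $t=0$, it is the catenoid asymptotic to the end of $M_0$. For $t\neq0$, it is an unduloid if $t\tau_0>0$ and a nodoid if $t\tau_0<0$.
\end{proposition}
Proof: let $t\neq0$ and $S=V_tA_tV_t^{-1}$. The eigenvalues of $S$ are $\pm\kappa$ with $\kappa=\sqrt{1/4-\mu_t\alpha}$. For $\lambda\in\S^1\setminus\{1\}$, $\kappa$ is close to $\frac12$ and different from it. So the unitary matrix $\boM_t=e^{2\pi\ii S}$ of \eqref{end-monodromy} has distinct eigenvalues $e^{\pm2\pi\ii\kappa}$. It follows that $\kappa$ is real and that the eigenspaces of $S$, which are those of $\boM_t$, are orthogonal. Hence $S$ is Hermitian on $\S^1\setminus\{1\}$, and on $\S^1$ by continuity. Now
$$Y_t^\boD(e^{\ii\theta}w)=e^{\ii\theta S}\,Y_t^\boD(w),$$
and by \eqref{invariance} the loops $e^{\ii\theta S}\in\Lambda SU(2)$ act as a one-parameter group of rigid motions. The linear part is a rotation of angle $\theta$, because $S(1)$ has eigenvalues $\pm\frac12$. The motion is trivial for $\theta=2\pi$, because $\boM_t\in\Gamma$. So this is the group of rotations about a line $\boL_t$.

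The line $\boL_t$ is the axis of the circle $\psi_t^\boD(\{|w|=1\})$. Since $\psi_t^\boD$ converges smoothly to the immersion $\psi_0^\boD$, the axes converge to a line $\boL_0$, the rotational symmetry persists at $t=0$, and $\tau_t$ is continuous. By Proposition \ref{estimates}, the minimal surface of revolution $\psi_0^\boD$ is asymptotic to the end of $M_0$. It is therefore a catenoid, and $\tau_0\neq0$.

For small $t\neq0$, $\tau_t$ has the sign of $\tau_0$. Equation \eqref{first-integral} gives
\begin{equation}
\label{radius}
|\tau_t+tr^2|\leq r,
\end{equation}
so $r$ lies between two positive constants depending on $t$. Being conformal and equivariant, $\psi_t^\boD$ induces the metric $r^2|dw/w|^2$, which is thus complete. So $\psi_t^\boD$ is a Delaunay surface of the stated type.\cqfd

Fix $t\neq0$ and use the coordinate $u+\ii v=\log w$. All derivatives of $\psi_t^\boD$ are bounded. By Proposition \ref{estimates}, the difference $\chi=\psi_t-\psi_t^\boD$ is $O(e^{u/2})$ together with its first derivatives. It satisfies
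$$\Delta\chi=2t\left(\chi_u\times\chi_v+\chi_u\times(\psi_t^\boD)_v+(\psi_t^\boD)_u\times\chi_v\right),$$
so interior elliptic estimates give the same decay for all its derivatives. This proves Point 1 of Theorem \ref{main}.
\medskip

By \eqref{first-integral}, $\tau_0>0$ exactly when $N_0$ points to the side of the end which contains the axis. We call this side the inside. Orient $\boL_t$ continuously by a unit vector $e_t$, so that the height $h_t=\langle\cdot,e_t\rangle$ satisfies $h_0\circ\psi\to+\infty$ at the end. Let $(r,\theta,h_t)$ be cylindrical coordinates about $\boL_t$.

\begin{lemma}
\label{radial}
Assume $\tau_0>0$. There are $\varepsilon>0$ and $R_0$ such that for all small $t\geq0$, $\psi_t$ maps $\{0<|w|<\varepsilon,\;h_t\circ\psi_t>R_0\}$ diffeomorphically onto a radial graph
$$r=\varrho_t(\theta,h_t)>0,\qquad h_t>R_0.$$
In particular, the end is embedded.
\end{lemma}
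Proof: let $r$ be the distance from $\psi_t^\boD$ to the axis. By \eqref{radius}, $\tau_t\leq r$ and $tr\leq1$. Equation \eqref{first-integral} and Proposition \ref{estimates} give
$$-\langle N_t,\psi_t^\perp\rangle\geq\tau_t+tr^2-c|w|^{1/2}(1+tr)\geq\tau_t-2c|w|^{1/2}.$$
Choose $\varepsilon<\varepsilon_0$ with $4c\,\varepsilon^{1/2}<\tau_0$. For small $t$ and $0<|w|\leq\varepsilon$, the right-hand side is positive. So $\psi_t$ avoids the axis and is transverse to the radial direction. This means that $\pi=(\theta,h_t)\circ\psi_t$ is a local diffeomorphism to $\S^1\times\R$. Moreover $\|\psi_t-\psi_t^\boD\|<\tau_t\leq r$, so $\pi$ winds once around the cylinder on each circle $|w|=$ constant.

The height of $\psi_t^\boD$ is strictly monotone in $|w|$, in the same sense as for $t=0$ by continuity. Hence $h_t\circ\psi_t\to+\infty$ as $w\to0$. Take $R_0$ larger than the height of $\psi_t$ on $|w|=\varepsilon$, for all small $t$. Over $\S^1\times(R_0,\infty)$, the map $\pi$ is proper and has degree $\pm1$. Its Jacobian has constant sign, so it is a diffeomorphism.\cqfd

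For $R>R_0$, the graph bounds the solid tube
$$T_t(R)=\{r\leq\varrho_t(\theta,h_t),\;h_t\geq R\},$$
which is diffeomorphic to the product of a closed disk and a half-line. Of course, the catenoidal end of $M_0$ bounds such a tube $T_0(R)$ whatever the sign of $\tau_0$.

\subsection{Alexandrov-embeddedness}
We use the same notion as \cite{cosin-ros,gks,traizet}.

\begin{definition}
Consider a properly immersed surface of finite topology with $n$ embedded ends. It is called Alexandrov-embedded if it is the restriction to $\partial W$ of a proper immersion $\iota:W\to\R^3$, where $W$ is a compact 3-manifold $\overline W$ with $n$ boundary points $q_1,\cdots,q_n$ removed.
\end{definition}

Assume that $M_0$ is Alexandrov-embedded. We identify $\partial W$ with $\Sigma_0$, so that $\iota=\psi$ on $\partial W$. We first check that $W$ lies inside each end.

\begin{lemma}
\label{inside}
For large $R$, the tubes $T_0(R)$ of the $n$ ends lift to disjoint closed subsets of $W$, whose lateral boundaries are the ends of $\partial W$.
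\end{lemma}
Proof: take disjoint neighborhoods of the points $q_i$ in $\overline W$. For large $\rho$, they cover the set $\{\|\iota\|>\rho\}$ and split it into open and closed parts $W_1,\cdots,W_n$. Each $W_i$ is mapped properly to $\{\|X\|>\rho\}$. Fix $i$. For large $\rho$, the annulus $W_i\cap\partial W$ is mapped diffeomorphically onto a graph $E$, on which $h_0$ is positive and grows logarithmically. This graph divides $\{\|X\|>\rho\}$ into two simply connected regions, $O^+$ above and $O^-$ below. Over each of them, $\iota|_{W_i}$ is a proper local diffeomorphism, hence a trivial covering (possibly empty). The sheet adjacent to the annulus provides a lift of $O^+\cup E$ or of $O^-\cup E$. In the first case we are done, because $T_0(R)\subset O^+\cup E$ for $R>\rho$.

Suppose that we are in the second case. The plane $\Pi=\{h_0=-2\rho\}$ lies in $O^-$, so it lifts to $W$. From each $y\in\Pi$, lift the ray in the direction $e_0$ until it first meets $\partial W$, and let $\ell(y)\in(0,\infty]$ be the length travelled. (As $\iota$ is proper, nothing else can stop the lift.) The function $\ell$ is lower semicontinuous. For $y$ far away, the ray stays in $O^-$ until it meets $E$, so $\ell(y)$ is finite and tends to infinity with $y$. Hence $\ell$ attains a finite minimum $\ell_0$. The lifted rays sweep out an open slab of height $\ell_0$, which misses $\partial W$ and touches it at some point. Near this point, $M_0$ lies on one side of a plane. By the maximum principle $M_0$ is flat, which is a contradiction.\cqfd

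The normal $N_0$ points either everywhere into $W$ or everywhere out of $W$. In the second case, we replace $\psi_t$ by $\psi_{-t}$ and reverse the orientation. The new family again has mean curvature $t$, and Propositions \ref{convergence} to \ref{model} remain valid. So we may assume that $N_0$ points into $W$. By Lemma \ref{inside}, $\tau_0>0$ at every end. By Proposition \ref{model}, all ends are unduloidal for $t>0$ and nodoidal for $t<0$. The following proposition completes the proof of Theorem \ref{main}.

\begin{proposition}
The surface $M_t$ is Alexandrov-embedded for small $t>0$.
\end{proposition}
Proof: the ends of $\psi_t$ are embedded and proper by Lemma \ref{radial}. Fix $R$ so that Lemmas \ref{radial} and \ref{inside} hold from the height $R-1$ on, at every end. In each lifted tube, let $Z$ be the compact part where $R-1\leq h_0\circ\iota\leq R+1$. Let $K\subset\partial W$ be the compact set obtained by removing the part of each end above the height $R+1$.

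By Proposition \ref{convergence}, $\psi_t-\psi$ tends smoothly to zero near $K$. Using a collar of $\partial W$ and a cutoff function, we extend it from $K$ to a map on $W$ which has fixed compact support and tends smoothly to zero. Adding this map to $\iota$ gives $\iota_t:W\to\R^3$ with $\iota_t=\psi_t$ on $K$. For small $t$, $\iota_t$ is a proper immersion and is injective on each $Z$.

In $Z$, the level set $D=\{h_t\circ\iota_t=R\}$ is a small perturbation of the flat cross-section. So it is a disk, which cuts off from $W$ the product of a closed disk and a half-line. Its image under $\iota_t$ is the plane disk bounded by the section at height $R$ of the end of $\psi_t$. By Lemma \ref{radial}, this is the base of the tube $T_t(R)$.

At each end, discard the piece of $W$ beyond $D$ and attach $T_t(R)$ in its place, identifying $D$ with the base by $\iota_t$. The two glued pieces leave the base on opposite sides of its plane. Their lateral boundaries are parts of the same smooth surface $\psi_t$, which is transverse to that plane. We thus obtain a smooth manifold with boundary $W_t$, and $\iota_t$ together with the inclusions of the tubes defines a proper immersion $W_t\to\R^3$. Its restriction to $\partial W_t$ is $\psi_t$. Finally, each discarded piece has been replaced by a diffeomorphic one, so $W_t$, like $W$, is compactified by adding $n$ boundary points.\cqfd

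\end{document}
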